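# Solitons with any number of droplets in a very strongly dipolar NaCs condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate (BEC) of NaCs molecules, free along the polarization $z$ direction and held in the $x$-$y$ plane by a harmonic trap with a Gaussian hill, was found numerically to support phase-coherent solitons of two and four droplets. Three droplets, or more than four, could not be stabilized. We prove, in the same mean-field model with Lee-Huang-Yang interaction, that an $n$-droplet soliton exists for every $n\ge2$ once the ring formed by the trap is wide enough. Neighboring droplets may be in phase or differ in phase by any multiple of $2\pi/n$. These solitons are nonlinearly stable for all times against perturbations that share their $n$-fold symmetry. Against general perturbations the phase-coherent ones are unstable, through $n-1$ modes that slide the droplets past each other along $z$. We obtain the leading growth rates in closed form and prove a sharp law for the nonlinear lifetime.

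## I. Introduction

Dipolar BECs were first made from magnetic atoms [1]. The condensation of NaCs molecules [2] has since raised the available dipolar length by more than an order of magnitude. When the dipolar attraction exceeds the contact repulsion, the condensate forms droplets [3], whose collapse is arrested by the Lee-Huang-Yang (LHY) interaction [4]. The existence of a single self-bound droplet in this model has been proved [5].

A condensate trapped only in the $x$-$y$ plane can travel along $z$ as a quasi-one-dimensional soliton. Using a harmonic trap with a central Gaussian hill, Adhikari [6] computed phase-coherent solitons of two and four parallel droplets, and left other droplet numbers open. Hollow cylindrical states were later found in such a trap [7]. Sanjay, Saravana Veni, and Malomed [8] computed multipoles with an even number of lobes, up to twelve, of alternating phase. Only some of these survived the addition of noise. All these results on multi-droplet solitons are numerical.

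The evidence for dynamical stability in Ref. [6] is a 5 ms propagation of the stationary state multiplied by $e^{ivz}$. This factor preserves the rotational symmetry of the state, so the test does not probe relative motion of the droplets. Such motion may matter, since dipolar solitons in disconnected tubes are known to form staggered patterns [9].

We therefore ask: "For which $n$ does an $n$-droplet soliton exist, and how long does it survive an arbitrary perturbation?" We answer both parts for a wide ring. Every $n\geq 2$ occurs, and the lifetime is infinite under symmetric perturbations. For the phase-coherent solitons it is finite under general perturbations, and scales as the $5/2$ power of the droplet spacing. We also derive an exact instability criterion, valid for a ring of any width.

The proofs adapt several known tools:

- concentration compactness and the Cazenave-Lions argument [10], applied to partial confinement in Ref. [11];
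- Agmon estimates [12];
- the variational and sum-rule descriptions of Bogoliubov modes [13];
- the Guo-Strauss passage from linear to nonlinear instability [14].

Concentration of a nondipolar ground state at one point of a ring trap was proved in Ref. [15].

Section II describes the model. In Sec. III we state and prove the results and apply them to NaCs. Section IV contains a summary.

## II. Mean-field model with LHY interaction

We use the dimensionless equation of Ref. [6], with the density $\rho=|\Psi|^2$ normalized to the number of molecules $N$:

$$
i\partial_t\Psi=(H+V)\Psi,\qquad H=-\tfrac12\nabla^2+U,\qquad V=4\pi a\rho+K*\rho+\gamma\rho^{3/2}. \tag{1}
$$

Here $a$ is the scattering length and $\gamma>0$ is the LHY coefficient. The dipolar kernel is $K(\mathbf r)=3a_{\rm dd}(1-3z^2/|\mathbf r|^2)/|\mathbf r|^3$, with dipolar length $a_{\rm dd}>a>0$. In momentum space [1],

$$
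V=-g\rho+\mathcal D\rho+\gamma\rho^{3/2},\qquad g=4\pi(a_{\rm dd}-a),\qquad \mathcal D=12\pi a_{\rm dd}\,k_z^2/|\mathbf k|^2 .
$$

The operator $\mathcal D$ is nonnegative and bounded on $L^2$ and on the Sobolev spaces $H^k$. Between functions with disjoint supports it acts through the kernel $K$. The energy is

$$
E[\Psi]=\langle\Psi,H\Psi\rangle+\int\Big(-\frac g2\rho^2+\frac{2\gamma}5\rho^{5/2}\Big)d\mathbf r+\frac12\langle\rho,\mathcal D\rho\rangle .
$$

With $s^2=x^2+y^2$, the trap is

$$
U=\tfrac12\omega^2s^2+V_0e^{-s^2/\delta^2}-U_0,\qquad V_0=\tfrac12\omega^2\delta^2e^{\beta^2},\quad\beta>0,
$$

where $U_0$ makes $\min U=0$. The minimum lies on the ring $s=R=\beta\delta$, and the radial frequency there is $\Omega=\sqrt2\beta\omega$. We fix $\omega$ and $\beta$ and widen the hill, so that $R$ grows while $\Omega$ stays the same. Below, $c$ and $C$ denote positive constants independent of $R$. Since $U/R^2$ is a fixed function of $s/R$,

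$$
c(s-R)^2\le U\le C(s-R)^2,\qquad |\partial^2U|\le C,\qquad|\partial^3U|\le C/R. \tag{2}
$$

The bottom $\lambda_R$ of the spectrum of $H$ obeys $\liminf_{R\to\infty}\lambda_R\ge\Omega/2$. To see this, drop the angular and axial kinetic energies and split the trial function smoothly at $|s-R|\sim R^{1/4}$, at a cost $O(R^{-1/2})$. The inner part feels a harmonic oscillator of frequency $\Omega$, up to factors $1+o(1)$. The outer part feels $U\ge c\sqrt R$.

We write $\|\cdot\|$ for the $L^2$ norm. The energy space $\Sigma$ has norm $\|w\|_\Sigma^2=\langle w,(H+1)w\rangle$. The LHY term gives

$$
E[w]\ge\|w\|_\Sigma^2-C\|w\|^2. \tag{3}
$$

The trap has bounded derivatives of order two and higher, and the nonlinearity is energy subcritical. Hence the standard theory [16] and Eq. (3) make Eq. (1) globally well posed in $\Sigma$, with $E$ and $N$ conserved.

Near the point $(R,0,0)$ the trap tends to the straight trough $\Omega^2x^2/2$. Let $E_\infty$ be the energy in that trough, and $e(M)$ its infimum at norm $\|u\|^2=M$. Our only further assumption is that $M$ molecules bind:

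$$
e(M)<\Omega M/2. \tag{4}
$$

In Sec. III F we verify this for the NaCs parameters of Ref. [6] and all $M\ge250$.

## III. Analytical results

### A. Statement of the results

Fix $n\ge2$ and $M$ satisfying Eq. (4), and put $N=nM$. Let $\mathcal O$ be the rotation by $2\pi/n$ about the $z$ axis, and define

$$
\mathbf R_j=\mathcal O^j(R,0,0),\qquad d_j=|\mathbf R_j-\mathbf R_0|=2R\sin(\pi j/n),\qquad \ell(\mathbf r)=\min_j|\mathbf r-\mathbf R_j|.
$$

The space $\Sigma$ is the sum of the sectors

$$
\Sigma_\nu=\{w:\ w(\mathcal O\mathbf r)=e^{2\pi i\nu/n}w(\mathbf r)\},\qquad \nu=0,\dots,n-1.
$$

For a given $\nu$, let $E_{\min}$ be the infimum of $E$ over $w\in\Sigma_\nu$ with $\|w\|^2=N$, and let $\mathcal G$ be the set of minimizers.

**Theorem 1 (existence and symmetric stability).** *For every $\nu$ and all sufficiently large $R$, the following hold.*

*(a) The set $\mathcal G$ is not empty. Each $\psi\in\mathcal G$ has a chemical potential $\mu$, and $e^{i(vz-v^2t/2-\mu t)}\psi(x,y,z-vt)$ solves Eq. (1) for every velocity $v$. If $\nu=0$, then $\psi>0$ up to a constant phase.*

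*(b) Each $\psi\in\mathcal G$ consists of $n$ isolated droplets of $M$ molecules. More precisely, after a rotation about and a translation along the $z$ axis, $|\psi|\le Ce^{-c\ell}$. As $R\to\infty$, along subsequences, $\psi(\mathbf R_0+\cdot)$ converges locally in $H^1$ to a minimizer of $E_\infty$ of norm $M$.*

*(c) For every $\theta>0$ there is $\varepsilon>0$ such that a solution starting in $\Sigma_\nu$ within $\Sigma$-distance $\varepsilon$ of $\mathcal G$ stays within distance $\theta$ of $\mathcal G$ for all times.*

The case $\nu=0$ gives phase-coherent solitons as in Ref. [6]. The case $\nu=n/2$ gives alternating phases as in Ref. [8].

**Theorem 2 (growth rates).** *Let $\nu=0$, $\psi\in\mathcal G$, and $R$ be large. In each sector $q=1,\dots,n-1$ the linearization about $\psi$ has a real unstable eigenvalue. The largest growth rate $\Gamma_q$ in that sector satisfies*

$$
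\Gamma_q^2=27a_{\rm dd}M\,S_q+O(R^{-6}),\qquad S_q=\sum_{j=1}^{n-1}\frac{1-\cos(2\pi qj/n)}{d_j^5}. \tag{5}
$$

**Theorem 3 (lifetime).** *Fix $R$ and $\psi>0$ as in Theorem 2, put $\Gamma=\max_q\Gamma_q$, and fix a small $\theta>0$. Let $T(\varepsilon)$ be the infimum of the times $t>0$ at which some solution with $\|\Psi(0)-\psi\|_\Sigma\le\varepsilon$ is at distance at least $\theta$ from $\mathcal G$. Then, as $\varepsilon\to0$,*

$$
T(\varepsilon)=\Gamma^{-1}\ln(1/\varepsilon)+O(1). \tag{6}
$$

### B. Existence and stability within a sector

*Stretching.* For $\tau\ge1$ put $w_\tau(x,y,z)=w(x,y,z/\tau)$. This divides the axial kinetic energy by $\tau$, and multiplies $\|w\|^2$ and the other local terms by $\tau$. The dipolar term is multiplied by $\tau$, with $k_z^2/|\mathbf k|^2$ replaced by the smaller quantity $k_z^2/(\tau^2k_\perp^2+k_z^2)$. Hence

$$
E[w_\tau]\le\tau E[w]-\tfrac12(\tau-\tau^{-1})\|\partial_zw\|^2. \tag{7}
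$$

Stretching preserves each sector. The choice $\tau=N/\|w\|^2$ gives

$$
E[w]>\frac{\|w\|^2}{N}E_{\min}\qquad(w\in\Sigma_\nu,\ 0<\|w\|^2<N). \tag{8}
$$

The same inequality holds with $E_\infty$, $M$, $e(M)$ in place of $E$, $N$, $E_{\min}$.

*Low-energy states do not spread out.* Place rotated copies of a compactly supported trial function at the points $\mathbf R_j$, with the phases required by $\Sigma_\nu$. Their mutual energy is $O(R^{-3})$, so

$$
E_{\min}\le n\,e(M)+o(1). \tag{9}
$$

By Eq. (4) there is a fixed $\kappa>0$ with $E_{\min}\le(\lambda_R-2\kappa)N$ for large $R$.

Suppose $\|w\|^2=N$ and $E[w]\le\min\{E_{\min}+1,(\lambda_R-\kappa)N\}$. Then $\|w\|_\Sigma\le C$ by Eq. (3). Also $g\int|w|^4\ge2\kappa N$, because the other nonlinear terms are nonnegative. Summing the Sobolev inequality over unit cubes $\square$ gives

$$
\int|w|^4\le C\|w\|_{H^1}^2\sup_\square\|w\|^2_{L^4(\square)}.
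$$

Thus some cube has $\|w\|_{L^4(\square)}\ge c$, and by interpolation $\|w\|_{L^2(\square)}\ge c$. By Eq. (2) this cube lies within a bounded distance of the cylinder $s=R$. We rotate and translate $w$ so that it lies within a bounded distance of $\mathbf R_0$.

*Compactness at fixed $R$.* A minimizing sequence $\psi_k$, so positioned, has a subsequence converging weakly to some $u\ne0$ in $\Sigma_\nu$. Put $w_k=\psi_k-u$. By Rellich's theorem, $\bar uw_k\to0$ strongly and $|w_k|^2\to0$ weakly in $L^2$, so the dipolar energy splits. The local terms split by the Brezis-Lieb lemma [10]. Therefore

$$
E[\psi_k]=E[u]+E[w_k]+o(1),\qquad N=\|u\|^2+\|w_k\|^2+o(1). \tag{10}
$$

Applying Eq. (8) to $w_k$ gives $E[u]\le\|u\|^2E_{\min}/N$. Applying it to $u$ then forces $\|u\|^2=N$ and $u\in\mathcal G$. Now $\|w_k\|\to0$ and $E[w_k]\to0$, so $\|w_k\|_\Sigma\to0$ by Eq. (3).

This proves existence. It also proves (c). The flow preserves $\Sigma_\nu$, $E$, and $N$, so a sequence of solutions violating (c) would give, after normalization, a minimizing sequence that stays away from $\mathcal G$. This is impossible, because $\mathcal G$ is invariant under the rotations and translations used above.

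A minimizer satisfies the stationary equation

$$
L_-\psi=0,\qquad L_-=H+V-\mu,
$$

since the gradient of $E$ at $\psi$ lies in the same sector as $\psi$. Galilean invariance gives the moving solutions.

To bound $\mu$, consider the differentiable function $G(b,\tau)=E[\sqrt b\,\psi_\tau]$. It is minimal at $(1,1)$ along the curve $b\tau=1$. At that point, therefore, $\mu N=\partial_bG=\partial_\tau G\le E_{\min}$ by Eq. (7). Thus

$$
\mu\le\lambda_R-2\kappa,\qquad |\mu|\le C. \tag{11}
$$

*The limit $R\to\infty$.* Take minimizers $\psi_R$ positioned as above. Along a subsequence, $\psi_R(\mathbf R_0+\cdot)$ converges weakly in $H^1$ to some $u\neq0$, and $xu\in L^2$ by Fatou's lemma. Let $u_R\in\Sigma_\nu$ consist of $n$ rotated copies of $u$, each cut off at radius $\sqrt R$. Put $w_R=\psi_R-u_R$.

On the support of the copy at $\mathbf R_0$, Eq. (2) gives $U\le C(1+x^2)$ in local coordinates. Hence $\sqrt U$ times this copy converges in $L^2$ to $\Omega|x|u/\sqrt2$. Around each $\mathbf R_j$, both $w_R$ and $\sqrt Uw_R$ converge weakly to zero. The splitting (10) therefore becomes

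$$
E_{\min}=nE_\infty[u]+E[w_R]+o(1),\qquad N=n\|u\|^2+\|w_R\|^2+o(1).
$$

Equations (8) and (9) give $E_\infty[u]\le\|u\|^2e(M)/M$. The version of Eq. (8) for $E_\infty$ forces $\|u\|^2=M$ and $E_\infty[u]=e(M)$. Then $\|w_R\|_\Sigma\to0$ by Eqs. (3) and (9).

*Regularity and phase coherence.* The potential $V$ is bounded in $L^2$. Kato's inequality and the local subsolution estimate [17] give

$$
|\psi(\mathbf r)|\le C\|\psi\|_{L^2(|\mathbf r'-\mathbf r|<1)}. \tag{12}
$$

Hence $H\psi$ is bounded in $L^2$. Integration by parts and Eq. (2) give $\|\nabla^2\psi\|^2\le4\|H\psi\|^2+C\|\psi\|^2$. So $\psi$ and $V$ are bounded in $H^2\subset L^\infty$.

For $\nu=0$ the function $|\psi|$ is also a minimizer, and it is strictly positive by Harnack's inequality [17]. The equality $\|\nabla|\psi|\|=\|\nabla\psi\|$ then makes the phase constant. This completes (a).

*Decay.* The convergence $\|w_R\|_\Sigma\to0$ holds along a subsequence of any sequence of minimizers. It follows that $V$ is uniformly small in $L^2(\ell>\ell_0)$ when $\ell_0$ and $R$ are large. Interpolation with the $H^2$ bound gives $|V|\le\kappa/2$ for $\ell\ge\ell_0$, with a fixed $\ell_0$.

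Put $\alpha=\sqrt\kappa/2$, and let $0\le b\le2\alpha$. We use the identity

$$
{\rm Re}\langle e^{2b\ell}w,L_-w\rangle=\langle e^{b\ell}w,(L_--b^2/2)e^{b\ell}w\rangle.
$$

By Eq. (11), $H-\mu-\kappa\ge c(H+1)$. Therefore

$$
\|e^{b\ell}w\|_\Sigma^2\le C\|w\|^2+C\,{\rm Re}\langle e^{2b\ell}w,L_-w\rangle. \tag{13}
$$

As usual, Eq. (13) is applied with a truncated weight, and the truncation is then removed. With $w=\psi$ and Eq. (12) we obtain

$$
\|e^{2\alpha\ell}\psi\|_\Sigma\le C,\qquad|\psi|\le Ce^{-2\alpha\ell}. \tag{14}
$$

This proves (b), and with it Theorem 1.

### C. An exact bound on the growth rate

In this subsection $R$ is arbitrary, and $\psi\in\Sigma$ is any positive stationary state with $\mu<\lambda_R$. As above, $\psi$ and $V$ lie in $H^2$. Writing $\Psi=e^{-i\mu t}(\psi+\xi+i\eta)$ and linearizing gives

$$
\dot\xi=L_-\eta,\qquad\dot\eta=-L_+\xi,\qquad L_+=L_-+B,
$$

$$
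B\xi=(-2g\rho+3\gamma\rho^{3/2})\xi+2\psi\,\mathcal D(\psi\xi).
$$

Since $\psi>0$, the operator $L_-$ is nonnegative, with kernel spanned by $\psi$. It has a gap above zero, because $V$ vanishes at infinity. For $\xi\perp\psi$ define

$$
Q[\xi]=\langle\xi,L_+\xi\rangle,\qquad I[\xi]=\langle\xi,L_-^{-1}\xi\rangle.
$$

The Cauchy-Schwarz inequality gives

$$
|\langle\xi,\eta\rangle|^2\le I[\xi]\,\langle\eta,L_-\eta\rangle,\qquad\text{and so}\qquad \|\xi\|^2\le C\sqrt{I[\xi]}\,\|\xi\|_\Sigma. \tag{15}
$$

An eigenvalue $\lambda\ne0$ of the linear system satisfies $\lambda^2=-Q[\xi]/I[\xi]$. Conversely, suppose that

$$
\Gamma^2=\sup_{\xi\perp\psi}\frac{-Q[\xi]}{I[\xi]} \tag{16}
$$

is positive. A maximizing sequence with $I=1$ is bounded in $\Sigma$, by Eq. (15) and because $Q<0$ implies $\|\xi\|_\Sigma\le C\|\xi\|$. The form $Q$ is weakly lower semicontinuous, since $V$ and $B$ are compact from $\Sigma$ to $L^2$. So the supremum is attained, and its Euler-Lagrange equation produces an eigenmode

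$$
L_-\eta=\Gamma\xi,\qquad L_+\xi=-\Gamma\eta. \tag{17}
$$

Thus $\Gamma$ is the largest growth rate. If $\psi\in\Sigma_0$, the same argument applies in each sector and gives $\Gamma_q$.

**Proposition.** *Let $f(x,y)$ be bounded and Lipschitz, and let primes denote evaluation at $\mathbf r'$. Whenever the right-hand side is positive,*

$$
\Gamma^2\ge\frac{\frac12\iint|f-f'|^2K(\mathbf r-\mathbf r')\,\partial_z\rho\,\partial_{z'}\rho'\,d\mathbf r\,d\mathbf r'-\int|\nabla f|^2(\partial_z\psi)^2d\mathbf r}{\int|f|^2\rho\,d\mathbf r}. \tag{18}
$$

*If $\psi\in\Sigma_0$ and $f$ has the symmetry of sector $q$, the bound holds for $\Gamma_q$.*

*Proof.* Translation invariance gives $L_+\zeta=0$ for $\zeta=\partial_z\psi\in\Sigma$. Take $\xi=f\zeta$, which is orthogonal to $\psi$. Subtracting ${\rm Re}\langle|f|^2\zeta,L_+\zeta\rangle=0$ from $Q[\xi]$ cancels all multiplication operators and leaves

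$$
Q[\xi]=\frac12\int|\nabla f|^2\zeta^2-\iint|f-f'|^2K\,\psi\zeta\,\psi'\zeta' .
$$

Since $\psi\zeta=\partial_z\rho/2$, the numerator of Eq. (18) equals $-2Q[\xi]$.

For $\eta=h\psi$ we have $\langle\eta,L_-\eta\rangle=\frac12\int\rho|\nabla h|^2$ and $\langle\xi,\eta\rangle=-\frac12\int\bar f\rho\,\partial_zh$. Hence

$$
|\langle\xi,\eta\rangle|^2\le\tfrac12\langle\eta,L_-\eta\rangle\int|f|^2\rho.
$$

Taking $\eta=L_-^{-1}\xi$ gives $2I[\xi]\le\int|f|^2\rho$, and Eq. (16) completes the proof. ∎

The trial mode displaces the column at $(x,y)$ along $z$ in proportion to $f(x,y)$. If $f$ is constant on each droplet, the only restoring term in Eq. (18) comes from the density between the droplets.

### D. Growth rates in a wide ring

We now prove Theorem 2, with $\psi>0$ positioned as in Theorem 1. We write $\simeq$ for equality up to $O(e^{-cR})$.

Let $\chi_0(x,y)$ be a smooth cutoff, equal to 1 within distance $d_1/8$ of the vertical line through $\mathbf R_0$ and to 0 beyond $d_1/4$. Let $\chi_j$ be its rotated copies, and $Z_j$ the corresponding cylinders of radius $d_1/8$. Put

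$$
\varphi_j=2\pi qj/n,\qquad f=\sum_je^{i\varphi_j}\chi_j .
$$

Suppose that functions $\sigma_j$ are supported where $\chi_j\neq0$, that $\int(1+|\mathbf r-\mathbf R_j|)^3|\sigma_j|\le C$, and that $\int\sigma_j\simeq0$. Expand $K$ to second order about $\mathbf R_i-\mathbf R_j$, where its third derivatives are $O(R^{-6})$. Only the mixed term survives, and for $i\ne j$

$$
\langle\sigma_i,\mathcal D\sigma_j\rangle=-\bar{\mathbf p}_i\cdot K''(\mathbf R_i-\mathbf R_j)\,\mathbf p_j+O(R^{-6}),\qquad \mathbf p_j=\int(\mathbf r-\mathbf R_j)\sigma_j . \tag{19}
$$

At a horizontal separation $d$, the Hessian $K''$ has eigenvalues $(3a_{\rm dd}/d^5)(12,-3,-9)$. They belong to the direction of the separation, the horizontal direction normal to it, and $z$, respectively.

*Lower bound.* Insert $f$ in Eq. (18). By Eq. (14), the denominator is $\simeq nM$ and the term with $\nabla f$ is $\simeq0$. The kernel $|f-f'|^2K$ is bounded by a fixed square-integrable function of $\mathbf r-\mathbf r'$. So both variables can be restricted to the cylinders $Z_j$ with an exponentially small error.

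Only pairs of different cylinders then contribute. The restriction of $\partial_z\rho$ to $Z_j$ has zero integral and $\mathbf p_j\simeq-M\hat{\mathbf z}$. By Eq. (19) the numerator is $27a_{\rm dd}M^2nS_q+O(R^{-6})$. Hence

$$
\Gamma_q^2\ge27a_{\rm dd}MS_q-CR^{-6}\ge cR^{-5}. \tag{20}
$$

*Localization of the eigenmode.* For the upper bound, let $(\xi,\eta)$ solve Eq. (17) in sector $q$, with $\|\xi\|=1$, and write $I=I[\xi]$. From $Q[\xi]=-\Gamma_q^2I<0$ we get $\|\xi\|_\Sigma\le C$. Equation (15) then gives $I\ge c$, and so $\Gamma_q\le C$. Moreover,

$$
\Gamma_q\|\eta\|^2=-\langle\eta,(L_-+B)\xi\rangle\le\Gamma_q+C\|\eta\|,
$$

so $\|\eta\|\le CR^{5/2}$ by Eq. (20).

Apply Eq. (13) with $b=\alpha$ to $\xi$ and to $\eta$, and add the results. The terms containing $\Gamma_q$ cancel. The term containing $B$ is bounded, because $e^{2\alpha\ell}\psi$ is bounded. Therefore

$$
\|e^{\alpha\ell}\xi\|_\Sigma+\|e^{\alpha\ell}\eta\|_\Sigma\le CR^{5/2},
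$$

and the mode is exponentially small outside the cylinders $Z_j$.

*Moments of the eigenmode.* Put $\sigma_j=\chi_j\psi\xi$. By symmetry, $\mathbf p_j=e^{i\varphi_j}\mathcal O^j\mathbf p$ with $\mathbf p=\mathbf p_0$. We need three facts.

First, the mode transfers almost no molecules between the droplets:

$$
\int\sigma_j=\Gamma_q^{-1}\langle L_-(\chi_j\psi),\eta\rangle\simeq0. \tag{21}
$$

Indeed, $L_-(\chi_j\psi)$ contains only derivatives of $\chi_j$.

Second, the radial displacement is negligible. Pair the identity $L_+\partial_x\psi=-(\partial_xU)\psi$ with $\chi_0\xi$. The local part of the commutator $[L_+,\chi_0]$ contributes $\simeq0$. Its dipolar part couples only different cylinders, up to an error $\simeq 0$, and contributes $O(R^{-3})$. By Eq. (2), $\partial_xU=\Omega^2(x-R)+O(|\mathbf r-\mathbf R_0|^2/R)$. Hence

$$
\Gamma_q\langle\chi_0\partial_x\psi,\eta\rangle=\Omega^2p_x+O(R^{-1}).
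$$

On the other hand, $L_-[(x-R)\chi_0\psi]\simeq-\chi_0\partial_x\psi$, which gives $\langle\chi_0\partial_x\psi,\eta\rangle\simeq-\Gamma_qp_x$. Together these yield

$$
(\Omega^2+\Gamma_q^2)\,p_x=O(R^{-1}). \tag{22}
$$

Third, $\langle zf\psi,\xi\rangle=np_z$, while $\langle zf\psi,L_-zf\psi\rangle=\frac12\int|\nabla(zf)|^2\rho\simeq nM/2$. Equation (15) therefore gives

$$
|p_z|^2\le\Big(\frac M{2n}+O(e^{-cR})\Big)I. \tag{23}
$$

*Upper bound.* We compare $\xi$ with the symmetric perturbation $\xi^\sharp=\bar f\xi\in\Sigma_0$. Because $\psi$ is a minimizer in $\Sigma_0$, the form $Q$ is nonnegative on the functions of $\Sigma_0$ orthogonal to $\psi$. Equation (21) gives $\langle\psi,\xi^\sharp\rangle\simeq0$, so $Q[\xi^\sharp]\ge-O(e^{-cR})$.

On each cylinder, $\xi$ and $\xi^\sharp$ differ by a constant phase. Only the dipolar terms between different droplets notice this phase. By Eq. (19),

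$$
\begin{aligned}
Q[\xi]-Q[\xi^\sharp]&\simeq2\sum_{i\ne j}\big(1-e^{i(\varphi_i-\varphi_j)}\big)\langle\sigma_i,\mathcal D\sigma_j\rangle\\
&=2n\sum_{j=1}^{n-1}(1-e^{i\varphi_j})\,\bar{\mathbf p}\cdot K''(\mathbf R_j-\mathbf R_0)\,\mathcal O^j\mathbf p+O(R^{-6}).
\end{aligned}
$$

By Eq. (22), $p_x$ affects only the remainder. The tangent vectors to the ring at $\mathbf R_0$ and $\mathbf R_j$ make angles $\pm\pi j/n$ with the chord joining these points. The last sum thus equals, up to $O(R^{-6})$,

$$
\sum_{j=1}^{n-1}(1-\cos\varphi_j)\frac{3a_{\rm dd}}{d_j^5}\Big[\Big(12\cos^2\frac{\pi j}n+3\sin^2\frac{\pi j}n\Big)|p_y|^2-9|p_z|^2\Big].
$$

The sines of $\varphi_j$ have canceled between $j$ and $n-j$. The coefficient of $|p_y|^2$ is nonnegative, so

$$
\Gamma_q^2I=-Q[\xi]\le54\,n\,a_{\rm dd}S_q|p_z|^2+CR^{-6}.
$$

Using Eq. (23) and $I\ge c$, we get $\Gamma_q^2\le27a_{\rm dd}MS_q+CR^{-6}$. Together with Eq. (20), this proves Theorem 2.

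The lower bound used only positivity, symmetry, $\mu<\lambda_R$, and Eq. (14). It therefore applies to every phase-coherent $n$-droplet state with these properties, whether or not it is a minimizer.

### E. Nonlinear lifetime

Here $R$ is fixed, and constants may depend on it. Write $\Psi=e^{-i\mu t}(\psi+w)$, so that $\dot w=\mathcal Lw+\mathcal N(w)$, with $\mathcal L$ the linear part. Sobolev's inequality bounds the remainder in the dual space $\Sigma^*$:

$$
\|\mathcal N(w)\|_{\Sigma^*}\le C\|w\|_\Sigma^2\qquad\text{for }\|w\|_\Sigma\le1.
$$

*Linear flow.* Take $\|w(0)\|_\Sigma=1$ and $w=\xi+i\eta$. Let $\xi_\perp$ be the part of $\xi$ orthogonal to $\psi$, and put $I=I[\xi_\perp]$ and $J=\langle\eta,L_-\eta\rangle$. The linear flow conserves $\langle\psi,\xi\rangle$ and $Q[\xi]+J$.

Equation (16) in the sectors $q\neq0$, and minimality in $\Sigma_0$, give $-Q[\xi_\perp]\le\Gamma^2I$. Since $L_+\psi=B\psi\in\Sigma$, Eq. (15) bounds the cross term in $Q[\xi]$ by $C\sqrt I$. Hence

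$$
\sqrt J\le\Gamma\sqrt I+C,\qquad\dot I=2\langle\xi_\perp,\eta\rangle\le2\sqrt{IJ}.
$$

It follows that $\sqrt I+\sqrt J\le Ce^{\Gamma t}$.

The bound $Q[\xi]\le C$ and Eq. (15) give $\|\xi\|_\Sigma\le C(1+\sqrt I)$. The norm $\|\eta\|_\Sigma$ is controlled by $J$, the gap of $L_-$, and the equation $\frac{d}{dt}\langle\psi,\eta\rangle=-\langle B\psi,\xi\rangle$. Using time reversal as well,

$$
\|e^{t\mathcal L}\|\le Ce^{\Gamma|t|} \tag{24}
$$

on $\Sigma$. The flow preserves ${\rm Im}\langle w_1,w_2\rangle$, so by duality Eq. (24) also holds on $\Sigma^*$.

*Nonlinear flow.* Let $\|w(0)\|_\Sigma\le\varepsilon$. The conserved quantity $E-\mu N$ differs from its value at $\psi$ by $Q[\xi]+J+O(\|w\|_\Sigma^3)$, and this difference is $O(\varepsilon^2)$. Using $\|w\|^2\le\|w\|_\Sigma\|w\|_{\Sigma^*}$, we find

$$
\|w\|_\Sigma\le C(\varepsilon+\|w\|_{\Sigma^*}) \tag{25}
$$

as long as $\|w\|_\Sigma$ is small.

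Suppose $\|w(t')\|_\Sigma\le A\varepsilon e^{\Gamma t'}$ for $0\le t'\le t$. Duhamel's formula and Eq. (24) give

$$
\|w(t)-e^{t\mathcal L}w(0)\|_{\Sigma^*}\le CA^2\varepsilon^2e^{2\Gamma t}. \tag{26}
$$

Choose $A$ large and then $\theta_1$ small. While $\varepsilon e^{\Gamma t}\le\theta_1$, Eqs. (24)–(26) return the assumed bound with $A/2$ in place of $A$. By continuity it holds throughout that interval. Hence $T(\varepsilon)\ge\Gamma^{-1}\ln(1/\varepsilon)-C$.

For the reverse inequality take $w(0)=\varepsilon w_*$. Here $w_*$ is a normalized real eigenmode of rate $\Gamma$, obtained from the real or imaginary part of the pair in Eq. (17). It has no component in $\Sigma_0$. By Eq. (26), when $\varepsilon e^{\Gamma t}=\theta_1$ the solution is at distance at least $c\theta_1-C\theta_1^2$ from $\Sigma_0$, which contains $\mathcal G$. For small $\theta_1$, and $\theta\le c\theta_1/2$, this gives $T(\varepsilon)\le\Gamma^{-1}\ln(1/\varepsilon)+C$. Theorem 3 follows.

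### F. Application to NaCs molecules

Reference [6] takes $a_{\rm dd}=2000a_0$ and $a=100a_0$, with $a_0$ the Bohr radius, in units of 0.6 μm and 0.88 ms. In these units $a_{\rm dd}=0.1764$, $a=0.00882$, and $\gamma<0.64$. Its trap has $\omega=0.3$, $V_0=10$, and $\delta^2=2$, so that $\beta^2=4.71$ and $\Omega=0.921$.

For a Gaussian density proportional to $e^{-(x^2+y^2)/\sigma^2-z^2/\sigma_z^2}$, with $\Lambda=M/(\sigma^2\sigma_z)$,

$$
\frac{E_\infty}M=\frac1{2\sigma^2}+\frac1{4\sigma_z^2}+\frac{\Omega^2\sigma^2}4+\frac{\Lambda(a-a_{\rm dd}F)}{\sqrt{2\pi}}+\Big(\frac25\Big)^{5/2}\frac{\gamma\Lambda^{3/2}}{\pi^{9/4}} .
$$

Here $F$ is the usual anisotropy function [1] of the aspect ratio $k=\sigma/\sigma_z$:

$$
F=\frac{1+2k^2}{1-k^2}-\frac{3k^2\,{\rm artanh}\sqrt{1-k^2}}{(1-k^2)^{3/2}} .
$$

For $M=250$, $\sigma=1$, and $\sigma_z=5$ we have $F=0.8325$, and

$$
E_\infty/M\le0.51+0.22-2.75+1.75<0<\Omega/2.
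$$

By Eq. (7), $e(M)/M$ does not increase with $M$. So Eq. (4) holds for all $M\ge250$, which includes every droplet population considered in Ref. [6].

In physical units the leading term of Eq. (5) is

$$
\Gamma^2=c_n\Big(\frac\hbar m\Big)^2\frac{a_{\rm dd}M}{d_1^5},\qquad c_2=54,\quad c_3=81,\quad c_4=108,\quad c_5\approx101,\quad c_6\approx110,
$$

where $m$ is the molecular mass and $\hbar/m\approx407\ \mu{\rm m}^2/{\rm s}$. For three droplets of 500 molecules spaced by 50 μm, this leading term gives $\Gamma^{-1}\approx0.7$ s.

## IV. Summary

We have proved that a very strongly dipolar BEC in a wide harmonic plus Gaussian ring trap supports solitons with any number $n\ge2$ of droplets. This includes the three-droplet soliton and those with more than four droplets, which were not obtained in Ref. [6]. The solitons move freely along $z$ and exist with every phase step $2\pi\nu/n$. They are stable for all times against perturbations with their own symmetry.

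For the phase-coherent solitons, this stability does not extend to general perturbations. Parallel droplets lower their dipolar energy by sliding past each other, and the exponentially small tunneling cannot hold them together. The growth rates are given by Eq. (5) and the nonlinear lifetime by Eq. (6). The lifetime can be made arbitrarily long by widening the ring.

The results have three limitations:

- The required ring radius is not explicit, so Theorems 1–3 do not settle the particular width $\delta\approx0.85$ μm used in Ref. [6]. The bound (18) does apply at that width, and can be evaluated on a computed density.
- Stability in Theorem 1 refers to the set of minimizers, whose uniqueness up to symmetries we have not proved.
- Theorems 2 and 3 cover only the phase-coherent case.

As in Ref. [6], microwave shielding and molecular losses are not part of the model.
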